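\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{The Schr\"odinger group, nonlinear gates and a Solovay--Kitaev theorem for oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Solovay--Kitaev theorem is proved for the Lloyd--Braunstein model of quantum computation with continuous variables. Gaussian gates and any one self-adjoint polynomial Hamiltonian of degree at least three approximate every unitary on the states with at most $d$ photons, to accuracy $\varepsilon$, with a number of gates polynomial in $d$ and $\log(1/\varepsilon)$. No auxiliary mode or measurement is used, and the photon number obeys the same bound throughout, except for an amplitude $\varepsilon$. The result also holds for fixed finite gate sets in which the nonlinearity is a cubic phase gate, any other non-Gaussian analytic phase gate, or a Kerr gate. The proof rests on the recurrence relations that the generators define in the oscillator basis and on conjugations of the number operators.
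\end{abstract}

\section{Introduction}

The aim of this paper is to determine how many gates are needed to carry out a given transformation of quantum oscillators when a single nonlinearity is added to the Schr\"odinger group. In finite dimension, the Solovay--Kitaev theorem~\cite{Kitaev,DN} says that any universal set of gates closed under inversion reaches the accuracy $\varepsilon$ in a number of steps polynomial in $\log(1/\varepsilon)$. This is why the cost of a computation on qubits hardly depends on the gates chosen. The usual oscillator gates preserve no finite-dimensional space, and the corresponding question for them has been raised repeatedly~\cite{CM,CJMM,ABC}. We shall answer it for every polynomial nonlinearity. We begin with the setting.

\subsection{The Schr\"odinger group and Gaussian gates}

We consider a fixed number $n$ of modes, with $[a_i,a_j^+]=\delta_{ij}$ and
\begin{equation}
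q_j=\frac{a_j+a_j^+}{\sqrt2},\qquad p_j=\frac{a_j-a_j^+}{i\sqrt2},\qquad N_j=a_j^+a_j,\qquad N=\sum_jN_j .
\end{equation}
The number states are $|k\rangle$, $k\in\mathbb N^n$, and $|k|=\sum_jk_j$. We write $\HH_d$ for the span of those with $|k|\le d$, and $P_d$ for the projection on $\HH_d$.

The Hermitian polynomials of degree at most two in the $a_j,a_j^+$ generate the group of Gaussian gates. Modulo phases it is $\mathrm{Sp}(2n,\mathbb R)\ltimes\mathbb R^{2n}$. For $n=1$ it is the Schr\"odinger group $\mathrm{Sch}_1$.

\subsection{Recurrence relations and nonlinear generators}

Vinet and Zhedanov~\cite{VZ} obtained the matrix elements of $S\in\mathrm{Sch}_1$ from the conjugate $S^{-1}NS$ of the number operator. This operator has five diagonals in the oscillator basis, and the resulting recurrence relation leads to matrix orthogonal polynomials. Our argument resembles theirs in two ways. First, nonlinear generators still have finitely many diagonals, and this will limit the escape of a state to high photon numbers. Second, the passage from a unitary to its conjugate of the number operator can be inverted, and this will allow us to cancel errors.

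Call $B$ a \emph{band operator} if, for some constants $r$ and $c$,
\begin{equation}\label{band}
\langle k|B|l\rangle=0\quad\text{when }\big||k|-|l|\big|>r,\qquad |\langle k|B|l\rangle|\le c\,(1+|l|)^c .
\end{equation}
Band operators form an algebra acting on the finite combinations of number states. A finite list $\BB$ of self-adjoint operators will be called \emph{admissible} if
\begin{itemize}
\item[(i)] each member has the number states in its domain and satisfies \eqref{band};
\item[(ii)] it contains a basis of the Hermitian polynomials of degree at most two, including $1$, $q_j$, $p_j$ and $N_j$;
\item[(iii)] the complex Lie algebra that it generates contains a polynomial of degree at least three.
\end{itemize}
The main example is the model of Lloyd and Braunstein~\cite{LB}, where one polynomial $H$ of degree at least three is added to the basis in (ii). If $H$ has several self-adjoint extensions, any of them may be taken.

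A \emph{pulse} is an operator $\ee^{itB}$ with $B\in\BB$ and $|t|\le1$. A \emph{word} is a finite sequence of pulses or gates, and we use the same letter for a word and for its product. A \emph{segment} is a run of consecutive factors. A \emph{prefix} is a segment that begins with the first factor applied.

\subsection{Efficient approximation: the central results}

Let $d\ge1$ and $0<\varepsilon<1/2$, and put $x=d+\log(2/\varepsilon)$.

\begin{theorem}\label{T1}
For each admissible list $\BB$ there is a constant $c$ with the following property. For all $d$ and $\varepsilon$ and every unitary $V$ on $\HH_d$, there is a word $C$ of at most $x^c$ pulses such that
\begin{equation}\label{main1}
\|(C-V)P_d\|\le\varepsilon ,
\end{equation}
and such that every prefix $C'$ of $C$ satisfies
\begin{equation}\label{main2}
\|(1-P_{x^c})\,C'P_d\|\le\varepsilon .
\end{equation}
\end{theorem}

Continuously adjustable gates are not needed. Let $\Gamma$ be a finite set of Gaussian gates that is closed under inversion and generates a dense subgroup of the Gaussian group modulo phases. Let $U$ be one of the gates
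\begin{align}
U&=\ee^{i\alpha N_1^2}, && \alpha\in\mathbb R\setminus\pi\mathbb Z,\label{kerr}\\
U&=\ee^{if(q_1)}, && f:\mathbb R\to\mathbb R\text{ analytic},\quad f'''\not\equiv0 .\label{phase}
\end{align}
The conditions on $\alpha$ and $f'''$ only say that $U$ is not Gaussian. The second family contains the cubic gate $\ee^{iq^3}$ and the Josephson gate $\ee^{i\cos q}$.

\begin{theorem}\label{T2}
The conclusions of Theorem~\ref{T1} hold, up to an overall phase, for words in the finite set $\Gamma\cup\{U,U^{-1}\}$, with $c$ depending only on that set.
\end{theorem}

The proofs are constructive. The words are found in time polynomial in $x$ whenever the entries of $V$ and the data defining the gates can be computed in polynomial time.

\subsection{Earlier work}

Lloyd and Braunstein argued from commutator expansions that polynomial evolutions can be simulated at a cost polynomial in the inverse accuracy. Such expansions were developed in~\cite{SvL}, and controllability was studied in~\cite{WTL}. Becker, Datta, Lami and Rouz\'e~\cite{BDLR} proved a Solovay--Kitaev theorem for Gaussian targets. Its extension to non-Gaussian gates was posed by Chabaud and Mehraban~\cite{CM}. It was posed again in~\cite{CJMM}, together with the question whether different nonlinearities give the same computational power.

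Arzani, Booth and Chabaud~\cite{ABC} obtained such a theorem for Hamiltonians of degree up to $3d$ that are designed to preserve $\HH_d$. Their gate set thus changes with $d$, and they leave open the case of a given polynomial gate set. Recently Rudolph et al.~\cite{Rudolph} proved a Solovay--Kitaev theorem for a different model of bosonic computation. They also discuss the obstructions caused by unbounded energy in the model of~\cite{LB}, and they show that not every polynomial Hamiltonian can be compiled efficiently into Gaussian and cubic gates. This is consistent with our theorems, in which the cutoff $d$ enters the cost. The resource cost of fermionic and bosonic synthesis is also studied in~\cite{WLL}.

What is new here is a bound polynomial in both $d$ and $\log(1/\varepsilon)$ for an arbitrary fixed polynomial nonlinearity. The borrowed techniques are credited where they occur.

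\subsection{Outline}

Section~\ref{s2} introduces a truncation and weighted norms that measure the spreading of the photon number. In Section~\ref{s3} we build approximations of modest accuracy whose spreading is exponentially suppressed. Section~\ref{s4} improves their accuracy geometrically. The truncation is removed in Section~\ref{s5}, which completes the proof of Theorem~\ref{T1}. Theorem~\ref{T2} is derived in Section~\ref{s6}. Section~\ref{s7} treats whole circuits and lower bounds. Some remarks follow, and the standard facts that we use are collected in an appendix.

\section{Band structure and weighted norms}\label{s2}

Let $D$ be a large even integer and put $M=(D+1)^n$, so that $\dim\HH_D\le M$. The letter $c$ denotes constants that may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on the generators.

\subsection{Truncation}

For a band operator $B$, let $B_D=P_DBP_D$, regarded as a matrix on $\HH_D$. Until the end of Section~\ref{s4}, all words are made of the truncated pulses $\ee^{itB_D}$.

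Truncation respects products except near the cutoff. We call \emph{edge matrix} a matrix whose nonzero entries join only states with more than $D-O(1)$ photons. For fixed band operators $A$ and $B$,
\begin{equation}\label{edge}
A_DB_D-(AB)_D=-P_DA(1-P_D)BP_D
\end{equation}
is an edge matrix. So is the product, in either order, of an edge matrix with some $B_D$. We shall use these rules a bounded number of times. For large $D$, all our edge matrices are therefore supported on the states with more than $D/2$ photons.

\subsection{The weights}

We use exponential weights, in the manner of Combes and Thomas~\cite{CT}. For integers $0\le b\le D/2$, set
\begin{equation}
w_b=\exp\big[(\min(N,D/2)-b)_+\big],\qquad
\|A\|_b=\max_{b\le b'\le D/2}\ \max_\pm\ \|w_{b'}^{\pm1}Aw_{b'}^{\mp1}\| .
\end{equation}
These norms are submultiplicative, invariant under $A\mapsto A^+$, and nonincreasing in $b$. They dominate the operator norm because $w_{D/2}=1$. Three further properties will be needed.

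First, $w_b$ equals $1$ on $\HH_b$ and is at least $\ee^K$ outside $\HH_{b+K}$ when $b+K\le D/2$. Hence
\begin{equation}\label{tail}
\|(1-P_{b+K})AP_b\|\le\ee^{-K}\|A\|_b\qquad(b+K\le D/2).
\end{equation}

Second, conjugation by a weight multiplies each entry of a band operator by at most $\ee^r$. Thus $\|B_D\|_0\le D^c$. A pulse will be called \emph{short} if $|t|\,\|B_D\|_0\le1$. Its weighted norms are then at most $\ee$. All pulses constructed below are short.

Third, the weights $w_{b'}$ with $b'\ge b$ commute with diagonal matrices, with edge matrices, and with matrices supported on $\HH_b$. Any unitary in the algebra generated by these three kinds of matrices has $\|\cdot\|_b=1$.

\subsection{Concatenation}

Let $U_1,\dots,U_m$ be unitaries with $\|U_i\|_b=1$. Let $C_i$ be words with $\|C_i-U_i\|_b\le\delta/2m$, where $\delta\le1$. Expanding the product gives
\begin{equation}\label{concat}
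\|C_i\cdots C_1-U_i\cdots U_1\|_b\le(1+\delta/2m)^m-1\le\delta\qquad(i\le m).
\end{equation}
In particular, if the prefixes of each $C_i$ have norm at most $\kappa$, then those of $C_m\cdots C_1$ have norm at most $2\kappa$, however large $m$ is.

\section{Coarse approximation}\label{s3}

\subsection{The Lie algebra}

We first recall why the Lie algebra generated by $\BB$ contains all polynomials~\cite{LB}. Under commutation with the homogeneous quadratics, the symmetrically ordered polynomials that are homogeneous of degree $s$ form the module $\mathrm{Sym}^s\mathbb C^{2n}$ of $\mathrm{sp}(2n,\mathbb C)$. These modules are irreducible and have different dimensions. The polynomials in our Lie algebra hence form a sum of some of them.

By (iii), some degree $s\ge3$ occurs. Commutation with linear operators lowers the degree by one, so degree three occurs. Since $[q_1^3,p_1^s]$ has degree $s+1$, all degrees occur.

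Nested commutators of the $iB$, $B\in\BB$, are skew-Hermitian. For every Hermitian polynomial $A$, it follows that $iA$ is a \emph{real} linear combination of them.

\subsection{Diagonal evolutions}

Introduce the combination of number operators
\begin{equation}\label{Lambda}
\Lambda=\sum_{i=1}^n(D+1)^{i-1}N_i,\qquad \Lambda|l\rangle=\lambda_l|l\rangle .
\end{equation}
On $\HH_D$ its eigenvalues $\lambda_l$ are distinct integers in $[0,M-1]$. Fix a mode $j$ and a state $|k\rangle$ with $|k|<D/2$. Let $e_j$ be the $j$th unit vector and put
\begin{equation}
Q=\sum_{i\ne j}(D+1)^{i-1}N_iN_j+\tfrac12(D+1)^{j-1}N_j(N_j-1)-\lambda_kN_j .
\end{equation}
This operator is diagonal, and its eigenvalues satisfy
\begin{equation}\label{freq}
Q(l+e_j)-Q(l)=\lambda_l-\lambda_k .
\end{equation}

By the preceding subsection, $iQ=\sum_\nu\gamma_\nu Z_\nu$. Here the $Z_\nu$ run over a fixed finite list of nested commutators, of lengths $\ell_\nu\le\ell$, and the $\gamma_\nu$ are real and $O(M)$. Replace each generator $B$ in this expression by $B_D$, and call the result $i\widetilde Q$. The matrix $\widetilde Q$ is Hermitian, and by \eqref{edge} it differs from $Q_D$ by an edge matrix. Consequently $\|\ee^{i\theta\widetilde Q}\|_0=1$ for all real $\theta$, and $\ee^{i\theta\widetilde Q}-\ee^{i\theta Q_D}$ is an edge matrix of the same thickness.

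Let $|\tau|$ be smaller than a suitable negative power of $D$. Apply the commutator formula \eqref{A1} to each $Z_\nu$, with pulses of duration $|\tau\gamma_\nu|^{1/\ell_\nu}$, and invert the word when $\tau\gamma_\nu<0$. Multiplying these words, we obtain a word $C(\tau)$ made of a bounded number of short pulses, with
\begin{equation}
\|C(\tau)-\ee^{i\tau\widetilde Q}\|_0\le D^c|\tau|^{1+1/\ell}.
\end{equation}
For $|\theta|\le2\pi$ and $0<\delta\le1$, take $\tau=\theta/m$, with $m$ a large enough power of $D/\delta$, and use \eqref{concat}. We find that $\ee^{i\theta\widetilde Q}$ is approximated within $\delta$, in the norm $\|\cdot\|_0$, by a word of length at most $(D/\delta)^c$ whose prefixes have norm $O(1)$.

\subsection{Selection of one transition}

We next isolate a single term in the recurrence relations of $q_j$ and $p_j$. Selecting a transition by its frequency is a familiar device in quantum control; see for instance~\cite{CMSB}. Let $R_s=\exp(2\pi is\widetilde Q/M)$, and for $B=q_j$ or $B=p_j$ put
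\begin{equation}
Y=\frac1M\sum_{s=0}^{M-1}R_sB_DR_s^{-1}.
\end{equation}
Since $|\lambda_l-\lambda_k|<M$, relation \eqref{freq} shows that, away from the edge, the sum removes every transition except the one between $k$ and $k+e_j$. Thus
\begin{equation}\label{Y}
Y=\sqrt{\frac{k_j+1}{2}}\Big(\zeta\,|k+e_j\rangle\langle k|+\bar\zeta\,|k\rangle\langle k+e_j|\Big)+\text{edge matrix},
\end{equation}
with $\zeta=1$ for $q_j$ and $\zeta=i$ for $p_j$. If $|k|<b\le D/2$, then $\|\ee^{i\theta Y}\|_b=1$, and $\ee^{i\theta Y}$ acts on $\HH_b$ as a rotation of two neighbouring states.

Because $\|R_s\|_0=1$, expansion to first order gives, for $|\tau|\le D^{-c}$,
\begin{equation}\label{trotter}
\Big\|\prod_{s=0}^{M-1}R_s\,\ee^{i\tau B_D/M}R_s^{-1}-\ee^{i\tau Y}\Big\|_0\le D^c\tau^2 .
\end{equation}
Replace each $R_s^{\pm1}$ by a word of accuracy $\tau^2$ from the preceding subsection. This adds $O(M\tau^2)$ to the error. The prefixes of the resulting word have norm $O(1)$. Indeed, any product of completed triples in \eqref{trotter} is close to $1$, and a prefix contains at most one incomplete triple.

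We take $\tau=\theta/m$ and use \eqref{concat} again. For $|\theta|=O(1)$, the unitary $\ee^{i\theta Y}$ is then approximated within $\delta$, in the norm $\|\cdot\|_b$, by a word of length at most $(D/\delta)^c$ whose prefixes have norm $O(1)$.

\subsection{Blocks}\label{s34}

By Euler angles, the two rotations \eqref{Y} give every element of $\mathrm{SU}(2)$ on the pair $|k\rangle,|k+e_j\rangle$ in three steps. Such pairs make the number states of $\HH_b$ into a connected graph. By Appendix~\ref{a2}, any unitary $V$ on $\HH_b$ is therefore a phase times a product of $O(M^2)$ of these rotations. The phase is supplied by the generator $1$.

A last use of \eqref{concat} yields a word for $V$ of accuracy $\delta$ and length at most $(D/\delta)^c$, whose prefixes have norm $O(1)$. Every segment is a prefix times the adjoint of a prefix, so the segments have norm $O(1)$ as well.

We now fix
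\begin{equation}
\delta_0=M^{-5}.
\end{equation}
We have shown that there is a constant $\kappa\ge1$ such that, for every $b\le D/2$ and every unitary $V$ on $\HH_b$, some word $C$ of at most $D^c$ short pulses satisfies
\begin{equation}\label{block}
\|(C-V)P_b\|\le\delta_0,\qquad \|C'\|_b\le\kappa\quad\text{for all segments $C'$ of $C$}.
\end{equation}
We call $C$ a \emph{block of level $b$} for $V$. Its inverse is a block of level $b$ for $V^{-1}$, since $(C^{-1}-V^{-1})P_b=C^{-1}(V-C)V^{-1}P_b$.

The error of a block is only polynomially small. By \eqref{tail}, however, the part of this error that lies $K$ levels above $b$ is exponentially small in $K$.

\section{Correction by conjugates of the number operators}\label{s4}

\subsection{Unitaries close to the identity}

The gate $\ee^{i\eta\Lambda}$ is a product of $n$ Gaussian pulses, so it is available exactly. If $\eta$ is small and this gate is conjugated by a block, the error of the block is multiplied by $O(\eta M)$. We shall write a prescribed small unitary as a product of two such conjugates. Products of this kind are used in finite dimension by Kuperberg~\cite{Kup23}, and the reduction to zero diagonal below is the one found in~\cite{DN}.

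Let $b\le D/2$ and $0<\delta\le\delta_0$. Let $E$ be a Hermitian matrix on $\HH_b$ with $\|E\|\le2\delta$, and let $\tau$ be the mean of its eigenvalues. By Appendix~\ref{a2}, there is a unitary $W$ on $\HH_b$ such that $E'=W^{-1}(E-\tau)W$ has zero diagonal. Put
\begin{equation}
\eta=M^3\delta,\qquad X_{kl}=\frac{E'_{kl}}{\eta(\lambda_l-\lambda_k)}\quad(k\ne l),\qquad X_{kk}=0 .
\end{equation}
Then $X$ is skew-Hermitian and $\eta[X,\Lambda]=E'$. Comparing Hilbert--Schmidt norms, we find $\|X\|\le4\sqrt M\,\delta/\eta=4M^{-5/2}$.

On $\HH_b$, set $V_1=W\ee^X$, $V_2=W$ and $A_i=\eta V_i\Lambda V_i^{-1}$. We have $\|A_i\|\le\eta M\le1/M$, and
\begin{equation}
A_1-A_2=E-\tau+O(\eta M\|X\|^2)=E-\tau+O(\delta/M).
\end{equation}
In particular $[A_1,A_2]=[A_1-A_2,A_2]=O(\delta/M)$. With $g=\ee^{i\eta\Lambda}$, inequality \eqref{A2} now gives
\begin{equation}\label{twoconj}
\ee^{i\tau}\,(V_1gV_1^{-1})(V_2g^{-1}V_2^{-1})=\ee^{iE}+O(\delta/M)\qquad\text{on }\HH_b .
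\end{equation}

Let $T_i$ be a block of level $b$ for $V_i$. Since $g$ and $V_i$ preserve $\HH_b$, the difference
\begin{align}
(T_igT_i^{-1}-V_igV_i^{-1})P_b={}&T_i(g-1)(T_i^{-1}-V_i^{-1})P_b\nonumber\\
&+(T_i-V_i)(g-1)V_i^{-1}P_b
\end{align}
has norm at most $2\delta_0\eta M=2\delta/M$. The same holds with $g^{-1}$ in place of $g$. Hence the word
\begin{equation}
T=\ee^{i\tau}\,T_1gT_1^{-1}\,T_2g^{-1}T_2^{-1}
\end{equation}
satisfies
\begin{equation}\label{corr}
\|(T-\ee^{iE})P_b\|=O(\delta/M).
\end{equation}
It consists of four blocks of level $b$ and $2n+1$ short diagonal pulses. The bound on its length does not depend on $\delta$.

\subsection{The error of an approximation}

Let $V$ be a unitary on $\HH_d$, and let $d\le b\le D/2$. Suppose that a word $C$ satisfies
\begin{equation}\label{hyp}
\|(C-V)P_d\|\le\delta\le\delta_0,\qquad \|(1-P_b)CP_d\|\le\delta^2 .
\end{equation}
We show that its error, including the leakage out of $\HH_d$, is to first order a small unitary on $\HH_b$.

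Put $Z=(CV^{-1}-1)P_d$, $Z_1=P_dZ$ and $Z_2=(P_b-P_d)Z$. As $P_d+Z$ is isometric on $\HH_d$, we have $Z_1+Z_1^+=-Z^+Z$. The matrix
\begin{equation}
G=\tfrac12(Z_1-Z_1^+)+Z_2-Z_2^+
\end{equation}
is skew-Hermitian, is supported on $\HH_b$, and has norm at most $2\delta$. Moreover
\begin{equation}
Z-GP_d=-\tfrac12Z^+Z+(1-P_b)Z=O(\delta^2).
\end{equation}
Therefore $CP_d=\ee^GVP_d+O(\delta^2)$. Take the word $T$ of \eqref{corr} with $iE=-G$. For large $D$ we obtain
\begin{equation}\label{gain}
\|(TC-V)P_d\|=O(\delta^2)+O(\delta/M)\le\delta/\ee .
\end{equation}

\subsection{Iteration}

Each correction leaks in its turn, so the next one must act on a larger space. The weighted norms show that it is enough to raise the level by the same amount each time.

At the price of changing $c$ in the theorems, we may enlarge $x$ to an integer that exceeds any given constant. Set
\begin{equation}
K=x^2,\qquad D=2x^4,\qquad b_j=d+jK,\qquad \delta_j=\ee^{-j}\delta_0 .
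\end{equation}
Then $b_{x+1}\le D/2$. We claim that for $0\le j\le x$ there is a word $C_j$, made of $4j+1$ blocks of level at most $b_j$ and of $(2n+1)j$ diagonal pulses, such that $\|(C_j-V)P_d\|\le\delta_j$.

For $C_0$ we take a block of level $d$ for $V$. Suppose that $C_j$ has been found. Diagonal pulses have weighted norm $1$, so \eqref{block} and \eqref{tail} give, for every prefix $C'$ of $C_j$,
\begin{equation}\label{confine}
\|(1-P_{b_{j+1}})C'P_d\|\le\kappa^{4x+1}\ee^{-x^2}\le\ee^{-x^2/2}.
\end{equation}
For large $x$ the right-hand side is less than $\ee^{-2x}M^{-10}\le\delta_j^2$. Thus \eqref{hyp} holds with $\delta=\delta_j$ and $b=b_{j+1}$. If $j<x$, then \eqref{gain} provides $C_{j+1}=TC_j$, and the claim follows.

The final word $C=C_x$ has at most $x^c$ pulses. It satisfies \eqref{confine} with $j=x$, and
\begin{equation}\label{final}
\|(C-V)P_d\|\le\ee^{-x}\le\varepsilon/2 .
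\end{equation}

\section{Removal of the truncation}\label{s5}

We now replace each truncated pulse of $C$ by the true one. Let $\psi_0\in\HH_d$ be a unit vector, and let $\psi_i\in\HH_D$ be its image under the first $i$ truncated pulses. Suppose that $\psi_{i+1}=\ee^{itB_D}\psi_i$.

The space $\HH_D$ lies in the domain of $B$. We may thus differentiate $\ee^{i(t-s)B}\ee^{isB_D}\psi_i$ with respect to $s$, which gives
\begin{equation}\label{duhamel}
\|\ee^{itB}\psi_i-\psi_{i+1}\|\le\sup_{|s|\le|t|}\|(1-P_D)B\,\ee^{isB_D}\psi_i\| .
\end{equation}
The band structure implies $(1-P_D)BP_{D/2}=0$ and $\|BP_D\|\le D^c$. Since the pulse is short, the estimate \eqref{confine} holds during the pulse with an extra factor $\ee$. Hence
\begin{equation}\label{step}
\|\ee^{itB}\psi_i-\psi_{i+1}\|\le D^c\ee^{-x^2/2}\le\ee^{-x^2/3}.
\end{equation}
The true pulses are unitary, so these errors at worst add up. After any number $i$ of pulses, the true state is within $x^c\ee^{-x^2/3}\le\varepsilon/2$ of $\psi_i$. Together with \eqref{final}, this gives \eqref{main1}. Since $\psi_i\in\HH_D$, it also gives \eqref{main2}. Theorem~\ref{T1} is proved.

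The word was constructed from the matrices $B_D$ alone, so it is the same for all self-adjoint extensions of the generators. Finding it takes polynomially many products, exponentials, Hermitian diagonalizations and plane rotations of matrices of size at most $M$. It is enough that each factorization reproduce its input within $\ee^{-x^2}$, since such errors are absorbed in \eqref{block} and \eqref{gain}. The running time is therefore polynomial in $x$.

\section{Finite sets of gates}\label{s6}

We prove Theorem~\ref{T2} in two stages. We first use the fixed gate $U$ together with arbitrary Gaussian gates, and then approximate the Gaussian gates. The index of the first mode is omitted in the next two subsections.

\subsection{The Kerr gate}

Let $U$ be as in \eqref{kerr}, and put $\omega=\ee^{2i\alpha}\ne1$. Then $U^{-1}aU=\ee^{i\alpha}A$ with $A=\omega^Na$. Add the band operators $U^{-1}qU$ and $U^{-1}pU$ to the Gaussian generators. The Lie algebra of this list is closed under adjoints and contains $A$. It therefore contains
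\begin{equation}
Z=[A,a^+]^+=\omega^{-N}\big((1-\omega)N+1\big)
\quad\text{and}\quad
[Z,A]=\big(|1-\omega|^2N+\mathrm{const}\big)\,a .
\end{equation}
The last operator is a polynomial of degree three. The list is thus admissible, and Theorem~\ref{T1} applies. Its new pulses are $U^{-1}\ee^{itq}U$ and $U^{-1}\ee^{itp}U$.

\subsection{Analytic phase gates}

Let $U$ be as in \eqref{phase}. Choose $y_0$ with $f'''(y_0)\ne0$. Near $y=0$ we have
\begin{equation}
f(y_0+y)=f_2(y)+\sum_{j\ge3}\beta_jy^j,\qquad \beta_3\ne0,\quad|\beta_j|\le c^j,
\end{equation}
where $f_2$ has degree at most two. Let $\sigma$ be a negative power of $D$, to be fixed below. With $s=x^3$, put
\begin{equation}
u=\exp i\big[f(y_0+\sigma q)-f_2(\sigma q)\big],\qquad F=\sum_{j=3}^{s}\beta_j\sigma^jq^j .
\end{equation}
We have $u=gUg'$, where $g$ and $g'$ are Gaussian gates built from a translation, a dilation by $\sigma^{\pm1}$ and a quadratic phase.

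As functions of the position, $u$ and $\ee^{iF}$ differ by at most $2(c\sigma|q|)^{s+1}$. This follows from the Taylor series when $\sigma|q|$ is small, and from the trivial bound $2$ otherwise. Since $\|q^jP_D\|\le(2\sqrt D)^j$ for $j\le D$, we get
\begin{equation}\label{uF}
\|(u^{\pm1}-\ee^{\pm iF})P_D\|\le\ee^{-s}
\end{equation}
once $\sigma\le1/D$ and $D$ is large. Splitting $q^j$ according to the change of photon number gives also $\|(q^j)_D\|_0\le(2j+1)\,\ee^j(2\sqrt D)^j$. Hence
\begin{equation}\label{Fq}
\|F_D-\beta_3\sigma^3(q^3)_D\|_0=O(\sigma^4D^2).
\end{equation}

Take the blocks of Section~\ref{s34} for the nonlinearity $q^3$, with accuracy $\delta_0/2$. Their lengths are at most some $L\le D^c$ that does not depend on $\sigma$. Replace each short pulse $\ee^{it(q^3)_D}$ by $\lfloor|t|/(|\beta_3|\sigma^3)\rfloor$ copies of $\ee^{\pm iF_D}$, the sign being that of $t\beta_3$. By \eqref{Fq}, each such pulse is changed by at most $\xi=O(\sigma D^2)$ in the norm $\|\cdot\|_0$.

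Expand a segment in these changes. A term that contains $j$ of them contains $j+1$ unchanged segments. The segment thus changes by at most $\kappa[(1+\kappa\xi)^L-1]$. We fix the power $\sigma$ so that this is at most $\delta_0/2$. A segment that starts or ends inside a replaced pulse costs only a further constant factor. The new words therefore satisfy \eqref{block} with a larger constant $\kappa$, and their length is still polynomial in $D$.

Section~\ref{s4} used only \eqref{block}, the inverses of the blocks and the diagonal Gaussian pulses. It applies without change. So does \eqref{duhamel} with $B=F$, because $(1-P_D)FP_{D/2}=0$ and $\|FP_D\|\le1$. Finally, \eqref{uF} allows us to use $u^{\pm1}$ in place of $\ee^{\pm iF}$. We obtain a word of at most $x^c$ factors, each a Gaussian pulse or $u^{\pm1}$, for which \eqref{final} and \eqref{step} hold.

\subsection{The Gaussian factors}

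In both cases we have a word in $U^{\pm1}$ and Gaussian gates. Split each dilation into $O(\log D)$ dilations by factors between $1/2$ and $2$. All Gaussian factors then lie in a fixed compact set.

Every intermediate state is within $x^c\ee^{-x^2/3}$ of a vector $h\psi$, where $\psi\in\HH_D$ is a unit vector and $h$ is a Gaussian gate whose affine symplectic transformation has coefficients at most $D^c$. For the Kerr gate this holds because $U$ preserves $\HH_D$. For $u=gUg'$, the states just before and just after $U$ are close to $g'\psi_i$ and $g^{-1}\psi_{i+1}$, and the same argument applies to $u^{-1}$.

As in~\cite{VZ}, the conjugate $h^{-1}Nh$ is a polynomial of degree two. Its coefficients are at most $D^c$, and it raises the photon number by at most two. Therefore
\begin{equation}\label{moments}
\|N^jh\psi\|=\|(h^{-1}Nh)^j\psi\|\le D^{cj}\qquad(1\le j\le D).
\end{equation}

By Appendix~\ref{a3}, each Gaussian factor $g$ can be replaced by a word $w$ in $\Gamma$, of length at most $x^c$, whose prefixes lie in a fixed compact set. We can do this so that $g^{-1}w$ is a phase times $\ee^{iA}$, where $A$ has degree at most two and coefficients $O(\ee^{-x^2})$. On a vector $h\psi$, the error so introduced is at most $\|Ah\psi\|\le D^c\ee^{-x^2}$, by \eqref{moments} with $j=1$. Summing over the factors gives \eqref{main1} up to a phase.

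The new intermediate states are again within $x^c\ee^{-x^2/3}$ of vectors of the form $h\psi$. By \eqref{moments} with $j=D$, the amplitude of such a vector above $\ee D^c$ photons is at most $\ee^{-D}$. This gives \eqref{main2} and proves Theorem~\ref{T2}.

\section{Circuits and lower bounds}\label{s7}

\subsection{Change of gate set}

Consider a register with any number of modes, and allow our gates to act on any $n$ of them. Let $U_1,\dots,U_m$ be arbitrary unitaries, each acting on $n$ modes, and let $\phi_i=U_i\cdots U_1\phi_0$. Suppose that
\begin{equation}\label{cut}
\|(1-P_d)\phi_{i-1}\|\le\mu,\qquad\|(1-P_d)\phi_i\|\le\mu\qquad(1\le i\le m),
\end{equation}
where $P_d$ refers to the modes of $U_i$.

Put $A=P_dU_iP_d$. Let $J$ be the isometry $|k\rangle\mapsto|k+(d+1)e_1\rangle$ from $\HH_d$ into $\HH_{2d+1}\ominus\HH_d$. The isometry $A+J(1-A^+A)^{1/2}$ extends to a unitary $V_i$ on $\HH_{2d+1}$. We have
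\begin{equation}
\|(1-A^+A)^{1/2}P_d\phi_{i-1}\|=\|(1-P_d)U_iP_d\phi_{i-1}\|\le2\mu ,
\end{equation}
and so $\|(V_i-U_i)P_d\phi_{i-1}\|\le4\mu$. Approximate $V_i$ within $\varepsilon/m$ by a word $C_i$. Then $\|(C_i-U_i)\phi_{i-1}\|\le6\mu+\varepsilon/m$. The output $\phi_m$ is thus reproduced within $\varepsilon+6m\mu$ by at most
\begin{equation}
m\,\big(d+\log(2m/\varepsilon)\big)^c
\end{equation}
gates from any of the sets in Theorems~\ref{T1} and~\ref{T2}. Two cases are of particular interest.

If the states $\phi_i$ have mean photon number at most $\bar N$, then \eqref{cut} holds with $\mu^2=\bar N/d$. Any such circuit is therefore simulated within $2\varepsilon$ at a cost polynomial in $m$, $\bar N$ and $1/\varepsilon$, whatever its own gates are.

A circuit of $m$ two-qubit gates can be encoded in the states $|0\rangle,|1\rangle$ of the modes. Then \eqref{cut} holds with $n=d=2$ and $\mu=0$. Such a circuit is reproduced from the vacuum by $O(m\log^c(m/\varepsilon))$ Gaussian and cubic gates, with no special input state and no intermediate measurement.

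\subsection{Necessity of the polynomial cost}

Fix a finite gate set, and let $\nu=\dim\HH_d-1\ge d$. Consider the Hermitian matrices $A$ on $\HH_d$ with $A|0\rangle=0$ and $\|A\|\le1/2$. By comparison of volumes, at least $(32\varepsilon)^{-\nu^2}$ of them are mutually $16\varepsilon$ apart. Their exponentials satisfy
\begin{equation}
\|\ee^{iA}-\ee^{iA'}\|\ge(2-\sqrt\ee)\,\|A-A'\|>4\varepsilon .
\end{equation}
As they all fix the vacuum, they are more than $2\varepsilon$ apart modulo phases. No word serves two of them. For $\varepsilon<1/64$, some target thus needs a length at least proportional to $\nu^2\log(1/\varepsilon)$. Only the exponent in Theorem~\ref{T2} can be improved.

The cutoff on the input cannot be replaced by a bound $\bar N$ on its mean photon number without losing the logarithm. Take one mode, and the diagonal unitaries that have arbitrary signs on the levels $2\bar N\le k<\bar N/\varepsilon^2$ and equal $1$ elsewhere. Two of them that differ at level $k$ send the state
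\begin{equation}
\sqrt{1-\bar N/k}\;|0\rangle+\sqrt{\bar N/k}\;|k\rangle
\end{equation}
to vectors whose distance modulo phases is $2\sqrt{\bar N/k}>2\varepsilon$. For small $\varepsilon$, counting then forces a length at least proportional to $\bar N/\varepsilon^2$.

\section{Concluding remarks}

We have shown that one polynomial nonlinearity, added to the Gaussian gates, gives efficient access to every unitary on the low-lying oscillator states. The recurrence relations of the generators keep the errors of a coarse approximation close to the levels on which it acts. Conjugates of the number operators then remove these errors at a geometric rate.

The results have three limitations. The exponent $c$ is large, and we have not tried to optimize it. Exact inverses of the gates are used. Finally, \eqref{main2} bounds the probability of large photon numbers and not their mean, which rare events can make very large in a long cubic circuit. In particular, we do not claim that our circuits meet the promise on the mean output energy that is part of the definition of the class $\mathrm{CVBQP}[X^3]$ in~\cite{CJMM}.

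It would be interesting to know whether that promise can be met. The optimal exponent, and the case of nonlinear gates that are smooth but not analytic, also deserve study.

\appendix
\section{Standard estimates and factorizations}

\subsection{Product formulas}

Let $Z_1,\dots,Z_\ell$ have norm at most $\beta$ in a unital Banach algebra. Put $G_1=\ee^{sZ_1}$ and $G_j=\ee^{sZ_j}G_{j-1}\ee^{-sZ_j}G_{j-1}^{-1}$. For $0\le s\beta\le1$,
\begin{equation}\label{A1}
G_\ell^{\pm1}=1\pm s^\ell\,[Z_\ell,[\dots,[Z_2,Z_1]\dots]]+O\big((s\beta)^{\ell+1}\big),
\end{equation}
with a constant that depends only on $\ell$. This follows by induction from the identity $ghg^{-1}h^{-1}-1=[g-1,h-1]\,g^{-1}h^{-1}$. For Hermitian matrices we also use the first-order Trotter bound
\begin{equation}\label{A2}
\|\ee^{iA}\ee^{iB}-\ee^{i(A+B)}\|\le\tfrac12\|[A,B]\| .
\end{equation}

\subsection{Two facts on matrices}\label{a2}

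Let $m$ orthonormal basis vectors be the vertices of a connected graph. Every $V\in\mathrm{SU}(m)$ is a product of at most $m^2$ elements of $\mathrm{SU}(2)$ acting on edges. To see this, choose a spanning tree and a leaf $v$. At most $m-1$ rotations, applied along the tree from the farthest vertices towards $v$, bring the vector $Vv$ to $v$. Remove $v$ and repeat. The last remaining entry is $1$ because the determinant is $1$.

A Hermitian matrix of trace zero is unitarily equivalent to one with zero diagonal. Indeed, diagonalize it and conjugate by the discrete Fourier matrix. Every diagonal entry becomes the mean of the eigenvalues.

\subsection{Approximation within the Gaussian group}\label{a3}

Let $G$ be a connected Lie group whose Lie algebra is spanned by brackets, as is the case for $\mathrm{Sp}(2n,\mathbb R)\ltimes\mathbb R^{2n}$. Let $\Gamma$ be a finite subset that is closed under inversion and generates a dense subgroup. Then each element of a fixed compact set is within $\eta$ of a word of length $O(\log^c(1/\eta))$, all of whose prefixes lie in a fixed compact set. This is the usual Solovay--Kitaev theorem~\cite{DN,Kup15,BDLR}. We recall the argument in order to check the statement on prefixes.

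Let $|g|$ be the distance to the identity for a left-invariant Riemannian metric. Take the targets in a fixed closed ball, and start from a finite set of words that approximates this ball within a small $\eta_0$. Suppose that each target $g$ has a word $w$ with $|gw^{-1}|\le\eta_j$ and with prefixes of size at most $|g|+\rho_j$.

The Lie algebra has a basis made of brackets. Up to $O(\eta_j^{3/2})$, the remainder $gw^{-1}$ is therefore a product of $\dim G$ group commutators of elements of size $O(\eta_j^{1/2})$. Replacing these elements by their words changes each commutator by $O(\eta_j^{3/2})$. If $\eta_0$ is small enough, appending the commutators to $w$ gives the accuracy $\eta_{j+1}=\eta_j^{5/4}$. The maximal length is multiplied by at most $1+4\dim G$, which gives the stated bound on the length.

A prefix of the new word is either a prefix of $w$, or the product of $w$, of a bounded number of words of size $O(\eta_j^{1/2})$, and of a prefix of one more such word or of its inverse. We may thus take $\rho_{j+1}=\rho_j+O(\eta_j^{1/2})$, and this sequence is bounded.

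\end{document}
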